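\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{condition}[thm]{Condition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\ol}{\overline}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\epsilon}{\varepsilon}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\vol}{vol}

\title{Spherical images of closed branched submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a connected open set $A\subset\S^n$, $n\geq 2$, contains the spherical image of a closed branched hypersurface in $\R^{n+1}$ if and only if $A\cup -A=\S^n$. This solves the branched version of a problem of M. Gromov. We also obtain a necessary and sufficient condition in every codimension. For surfaces the branch points may be removed whenever $A$ contains the complex lines of a $4$-dimensional subspace.
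\end{abstract}

\maketitle

\section{Introduction}

The tangent planes of an immersion $f\colon M^n\to\R^q$ of an oriented manifold define its \emph{Gauss map} $G_f\colon M\to\G$, where $\G\subset\Lambda^n\R^q$ is the Grassmannian of oriented $n$-planes, viewed as unit simple $n$-vectors. One says that $f$ is \emph{$A$-directed} if $G_f(M)\subset A$. For hypersurfaces $\G=\S^n$, and $G_f(M)$ is the \emph{spherical image} of $f$. A problem going back to Gromov \cite[p. 3]{gromov:questions}, see \cite{ghomi}, is to decide \emph{which sets $A$ direct a closed manifold}. Height functions and Stokes' theorem impose the following two restrictions.

\begin{condition}\label{cond}
{\rm(i)} Every hyperplane through the origin of $\R^q$ contains an element of $A$, and {\rm(ii)} the convex hull of $A$ contains the origin of $\Lambda^n\R^q$.
\end{condition}

For hypersurfaces, with $A$ open, this just says that $A\cup-A=\S^n$ (Note \ref{note:hyper}). For curves, with $A$ open and connected, it is also sufficient, by the classical description of tangent indicatrices \cite{fenchel} which underlies convex integration. In higher dimensions convex integration needs much more. Thus Gromov's sufficient condition for hypersurfaces \cite[Thm. $(D')$, p. 186]{gromov:pdr} asks that $A$ contain a closed half of each great circle through some point, and the explicit examples of Ghomi \cite{ghomi} are built from these semicircles.

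We prove that Condition \ref{cond} is the complete answer, in every dimension and codimension, once the mildest kind of branching is allowed. Call a smooth map $f\colon M^n\to\R^q$ a \emph{branched immersion} if each point of $M$ has a neighborhood where either $f$ is an immersion, or
\begin{equation}\label{eq:branch}
f(z,y)=g(z^2,y)
\end{equation}
for some oriented coordinates $(z,y)\in\C\times\R^{n-2}$ centered at that point and some immersion $g$. The branch points then form a smooth submanifold of codimension two, and the Gauss map extends smoothly across it by $G_f(z,y):=G_g(z^2,y)$. Directedness is required at all points, including the branch points.

\begin{thm}\label{thm:main}
Let $2\leq n<q$, and $A\subset\G$ be open and connected. There is an $A$-directed branched immersion $f\colon M\to\R^q$ of a closed connected oriented $n$-manifold if and only if $A$ satisfies Condition \ref{cond}. In that case $f$ may be chosen to extend any given smooth $A$-directed immersion of a compact connected oriented $n$-manifold with boundary.
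\end{thm}

\begin{cor}\label{cor}
A connected open set $A\subset\S^n$, $n\geq2$, contains the spherical image of a closed oriented branched hypersurface if and only if $A\cup-A=\S^n$. The Hausdorff limits of spherical images of connected such hypersurfaces are precisely the compact connected sets $K$ with $K\cup-K=\S^n$.
\end{cor}

So in $\R^3$ the antipodal condition always yields a closed surface which is immersed away from finitely many simple branch points. In higher codimension these points can often be removed, and we obtain an exact criterion for ordinary immersions:

\begin{thm}\label{thm:surfaces}
Let $n=2$, $q\geq4$, and $A\subset\G$ be a connected open set which contains all complex lines of some linear complex structure on a $4$-dimensional subspace of $\R^q$. Then there is an $A$-directed smooth immersion of a closed oriented surface if and only if $A$ satisfies Condition \ref{cond}. For $q\geq5$ the surface may be taken to be embedded.
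\end{thm}

For instance, a connected open set of real $2$-planes in $\C^m$, $m\geq 2$, which contains all complex lines directs a closed immersed surface unless a constant symplectic form is positive on it (Note \ref{note:forms}). Both theorems apply to sets which are not ample, in the sense of convex integration, in any direction (Section \ref{sec:examples}). We do not prescribe the topology of $M$, and we do not determine which sets direct a closed hypersurface with no branch points (Note \ref{note:genus}).

The closest earlier results outside convex integration are due to Burago and Ivanov \cite{bi}, and De Rosa, Lei and Young \cite{dly}. They approximate any measure on $\G$ with barycenter $0$ by the distribution of tangent planes of a weighted polyhedral cycle. There the tangent planes jump across edges, and those of a small part of the cycle are not controlled, so that (i) plays no role. Our use of (ii) is in the spirit of these works. The main task here is to obtain a smooth compact manifold \emph{all} of whose tangent planes lie in $A$.

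To this end we consider pairs of directed disks $P$, $N$ which agree near their boundary. The difference $P-N$ is a directed cycle, but has a negative sheet. We superpose a large number of such cycles so that every small piece of a negative sheet lies on a piece of a positive one, and cancel these pieces. This was suggested by the positivity theorems of P\'olya type for modules of polynomials \cite{emt}, although we do not use them. Part (ii) of Condition \ref{cond} will give an excess of positive sheets inside a ball, and part (i) will maintain it across the boundary of the ball.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}
\emph{For every $n\geq2$ and $\epsilon>0$ there is a closed branched hypersurface in $\R^{n+1}$ whose spherical image contains no great circular arc of length $\epsilon$.} Consider the odd function $u(x):=\sum_{i=1}^{n+1}x_i^{2i-1}$ on $\S^n$. Its restriction to a great circle is a nonconstant trigonometric polynomial, as one sees from the last coordinate which does not vanish identically on the circle. By compactness, $u$ oscillates by at least some $\delta>0$ on each arc of length $\epsilon$. Choose finitely many regular values $t_j$, with $t_j+t_k\neq0$ for all $j$, $k$, such that every interval of length $\delta$ in $u(\S^n)$ contains three of them. Let $Y$ be the union of the corresponding level sets, so that $Y\cap-Y=\emptyset$. Since great circles meet $Y$ in finite sets, we may pick a point in each component of $Y$ so that no three lie on a great circle. Remove from $Y$ small open disks about these points, such that no great circle meets three of the disks, and call the result $X$. Then $A:=\S^n\smallsetminus X$ is open and connected, $A\cup-A=\S^n$, and every arc of length $\epsilon$ meets $X$. Now apply Corollary \ref{cor}.

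\subsection{}
For $n=2$ and $q=4$, the self-dual and anti-self-dual parts of a $2$-vector identify $\G$ with $\S^2\times\S^2$, and the complex lines of $\C^2$ form a sphere $\{a\}\times\S^2$. Attach an arc to this sphere:
$$
K:=\big(\{a\}\times\S^2\big)\cup\big(\Gamma\times\{b\}\big),
$$
where $\Gamma$ is a semicircle from $a$ to $-a$. Every real hyperplane contains a complex line, and $K$ contains the opposite planes $(a,-b)$ and $(-a,b)$. So, by Theorem \ref{thm:surfaces}, \emph{every neighborhood $A$ of $K$ directs a closed immersed surface in $\R^4$.} On the other hand, the planes through a given line form the graph of an isometry $\S^2\to\S^2$, which meets $K$ in at most two points. If $A$ is thin, it therefore meets each of these spheres in components of uniformly small diameter, and is ample in no direction.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
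%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{subsec:necessity}
We begin with necessity. Locally a branched immersion $f$ is an open map followed by an immersion. So, at a maximum point of $\langle f,\xi\rangle$, the plane $G_f$ lies in $\xi^\perp$, which gives (i). If $dv$ is the volume induced by $f$, then
$\int_M\omega(G_f)\,dv=\int_Mf^*\omega=0$
for every constant $n$-form $\omega$. Thus the origin is the barycenter of a measure on the compact set $G_f(M)\subset A$, which gives (ii).

\subsection{}\label{subsec:schemes}
For the converse we need some terminology. A \emph{patch} is a smooth $A$-directed immersion $P\colon D\to\R^q$ of a compact oriented $n$-manifold with boundary. We always extend it to a slightly larger open manifold $D^+$. Pushing the induced volume of $D$ forward by $G_P$ and by $(P,G_P)$, we obtain measures $\mu_P$ on $\G$ and $V_P$ on $\R^q\times\G$. A \emph{pair} $(P,N)$ consists of two patches with the same domain $D$ which agree near $\partial D$.

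Write rigid motions as $\rho=(x,R)\colon y\mapsto x+Ry$, where $R\in SO(q)$. Let $d\rho=dx\,dR$, where $dR$ is the invariant probability measure. For a continuous compactly supported function $\phi$ of $\rho$, and a finite measure $V$ on $\R^q\times\G$, set
$$
\phi*V:=\int\phi(\rho)\,\rho_*V\,d\rho.
$$
We identify this measure with its density with respect to the invariant measure $dx\,d\tau$, where $d\tau$ has total mass one. The value of $\phi*\delta_{(y,\sigma)}$ at $(x,\tau)$ is the mean of $\phi$ over the compact set of motions taking $(y,\sigma)$ to $(x,\tau)$, which is continuous in both points. Hence $\phi*V$ is continuous. Further, if $V_k\to V$ weakly, with supports in a fixed compact set, then $\phi*V_k\to\phi*V$ uniformly. In the same way we define $\kappa*\mu$ for a function $\kappa$ on $SO(q)$ and a measure $\mu$ on $\G$. We write $\psi\kappa$ for the function $(x,R)\mapsto\psi(x)\kappa(R)$.

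A \emph{weight} for a pair $(P,N)$ is a continuous compactly supported function $\phi\geq0$ such that $\rho P$ and $\rho N$ are $A$-directed for all $\rho\in\supp\phi$. Weights $\kappa$ on $SO(q)$ are defined likewise. A \emph{scheme} is a finite collection of pairs $(P_i,N_i)$ with weights $\phi_i$. Its \emph{supply} and \emph{demand} are
$$
V^+:=\sum_i\phi_i*V_{P_i},\qquad\qquad V^-:=\sum_i\phi_i*V_{N_i}.
$$

Let $Q\colon D_Q\to\R^q$ be the patch to be extended; if none is given, take a flat disk parallel to a plane in $A$. After a dilation $Q$ lies in $B_1$, where $B_r$ denotes the closed ball of radius $r$ about the origin. In \ref{subsec:match} and \ref{subsec:glue} we construct $M$ from any scheme such that
\begin{equation}\label{eq:excess}
V^+>V^-\quad\text{on}\quad\supp V^-\cup\supp V_Q.
\end{equation}
In \ref{subsec:bumps}--\ref{subsec:final} we show that Condition \ref{cond} provides such a scheme.

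\subsection{}\label{subsec:match}
Assume \eqref{eq:excess}. We claim that \emph{there is a pair $(P,N)$, with domain $D$, which has the following property. Let $H\colon D^+\sqcup D_Q^+\to\R^q$ be given by $N$ and $Q$. Then $D\sqcup D_Q$ is covered by finitely many open sets $U_l\subset D^+\sqcup D_Q^+$ which admit orientation preserving embeddings}
\begin{equation}\label{eq:lifts}
j_l\colon U_l\to\inte D,\qquad P\circ j_l=H|_{U_l},
\end{equation}
\emph{with pairwise disjoint images.}

A \emph{frame} $\zeta=(x,e)$ consists of a point $x\in\R^q$ and a linear isometry $e\colon\R^n\to\R^q$. Rigid motions act transitively on the frames, which form an $SO(n)$-bundle over $\R^q\times\G$. Let $\widehat V$ be the lift of a measure $V$ to this bundle by the invariant probability measure of the fibers. Convolution of measures on frames has the same continuity properties as above, and $\phi*\widehat V$ is the lift of $\phi*V$.

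Let $F\colon D_F\to\R^q$ be any patch. A frame of $F$ at a point $u$ in or near $D_F$ is a frame $(F(u),e)$ with $e(\R^n)=G_F(u)$ as oriented planes. For small $s$, the \emph{$s$-cube} with this frame is the neighborhood of $u$ in $D_F^+$ which $F$ maps onto a graph over $F(u)+e((-s,s)^n)$. Given $\gamma>1$, there are, for all small $s$, two finite families of cubes:
\begin{itemize}
\item[(a)] disjoint $\gamma s$-cubes in $\inte D_F$, with $(2s)^n\sum\delta_\zeta\to\gamma^{-2n}\widehat V_F$;
\item[(b)] $s$-cubes which meet $D_F$ and cover it, with $(2s)^n\sum\delta_\zeta\to\gamma^{n}\widehat V_F$.
\end{itemize}
Here the sums run over the frames of the cubes, and the convergence is weak, as $s\to0$. To see this, triangulate $D_F$ finely, and assign to each $n$-simplex $\Delta$ a frame $\zeta_\Delta$ at one of its points so that $\sum\vol(\Delta)\delta_{\zeta_\Delta}$ is weakly close to $\widehat V_F$. (Subdivide each simplex of a fine triangulation much further, and distribute the frames of the pieces evenly over $SO(n)$.) In the plane of $\zeta_\Delta$ take the cubical lattice, parallel to its axes, with spacing $2\gamma^2s$ for (a) or $2s/\gamma$ for (b). Lift it to a neighborhood of $\Delta$, and give its points frames close to $\zeta_\Delta$. If the triangulation is fine enough, the resulting cubes are disjoint in case (a), and cover $\Delta$ in case (b). Keep those contained in $\inte\Delta$, or those meeting $\Delta$, respectively. Letting $s\to0$, while refining the triangulation sufficiently slowly, gives the two families.

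By \eqref{eq:excess}, we may fix $\gamma>1$ and a compact neighborhood $E$ of $\supp V^-\cup\supp V_Q$ on which $\gamma^{-2n}V^+>\gamma^nV^-$. Let $\widehat E$ be the set of frames over $E$. Take the cubes (a) for each $P_i$, and the cubes (b) for each $N_i$ and for $Q$. Set
$$
\alpha:=\sum_i\sum_{\zeta\text{ of }P_i}\phi_i*\delta_\zeta,\qquad\qquad
\beta:=\sum_i\sum_{\zeta\text{ of }N_i}\phi_i*\delta_\zeta,
$$
where the inner sums are over the frames of these cubes. As $s\to0$, the functions $(2s)^n\alpha$ and $(2s)^n\beta$ converge uniformly to the lifts of $\gamma^{-2n}V^+$ and $\gamma^nV^-$. So $\alpha>\beta$ on $\widehat E$ when $s$ is small. Also, for small $s$, the interior of $\widehat E$ contains the compact set $Z$ which consists of the frames of the cubes of $Q$, and the frames $\rho\zeta$, where $\rho\in\supp\phi_i$ and $\zeta$ is the frame of a cube of $N_i$.

Fix such an $s$. Cover $Z$ by finitely many small closed balls in $\widehat E$ of diameter less than $s^2$, and remove from each ball all the preceding ones. Each resulting nonempty cell $C$ has positive measure, and boundary of measure zero. In particular $\alpha(C)>\beta(C)$. Now approximate each measure $\phi_i\,d\rho$ weakly, as $k\to\infty$, by finite sums $k^{-1}\sum_m\delta_{\rho_{im}}$ with $\rho_{im}\in\supp\phi_i$. Let $(P,N)$ be the disjoint union of all the pairs $(\rho_{im}P_i,\rho_{im}N_i)$, carrying their cubes along. The numbers of cubes of $P$ and of $N$ with frames in $C$ are $k\alpha(C)+o(k)$ and $k\beta(C)+o(k)$, while the number of cubes of $Q$ does not depend on $k$. Thus, for large $k$, we may assign to the cubes $U_l$ of $N$ and $Q$ \emph{distinct} cubes $U_l'$ of $P$, so that the frames of $U_l$ and $U_l'$ are within distance $s^2$.

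Let $\gamma':=(1+\gamma)/2$, and $\chi$ be a smooth function supported in $(-\gamma',\gamma')^n$ which equals $1$ on $[-1,1]^n$. Use the coordinates given by the frame of $U_l$. Over $[-\gamma's,\gamma's]^n$, a part of $P(U_l')$ is the graph of a map $v$, and the sheet of $H$ through $U_l$ is the graph of a map $w$, where
$$
|v|,\ |w|=O(s^2),\qquad\qquad|dv|,\ |dw|=O(s).
$$
Replace $v$ by $v+\chi(\cdot/s)(w-v)$. This changes the tangent planes by $O(s)$. All constants here depend only on the scheme, $Q$ and $\gamma$, and the original tangent planes lie in a compact subset of $A$ which depends only on the scheme. So $P$ remains $A$-directed if $s$ was chosen small enough. The changes have compact supports in the disjoint sets $U_l'\subset\inte D$. Hence $(P,N)$ is still a pair, and $U_l'$ now contains a copy of $U_l$, as required in \eqref{eq:lifts}.

\subsection{}\label{subsec:glue}
Next we assemble the sets $j_l(U_l)$ into a single copy of $Y:=D\sqcup D_Q$. Suppose, more generally, that $f\colon X\to\R^q$ is an $A$-directed branched immersion of a compact oriented manifold, and that $Y$ is covered by open sets $U_1,\dots,U_m$ with orientation preserving embeddings $j_l\colon U_l\to\inte X$ which have disjoint images and satisfy $f\circ j_l=H$. Initially $(X,f)=(D,P)$. If $m\geq2$, we show how to reduce $m$ by one, without changing $(X,f)$ near $\partial X$.

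Choose compact sets $Y_l\subset U_l$ which cover $Y$, and a compact smooth domain $\Omega\subset U_1$ with $Y_1\subset\inte\Omega$. Choose a compact smooth $(n-1)$-dimensional domain $\Sigma\subset\partial\Omega\cap U_2$, possibly empty, whose relative interior $\Sigma^\circ$ contains $\partial\Omega\cap Y_2$. Cut $X$ along the two slits $j_1(\Sigma)$ and $j_2(\Sigma)$. Each slit has an inner bank, on the side of $\Omega$, and an outer bank. Glue the inner bank of each slit to the outer bank of the other, as in the usual construction of a Riemann surface, and call the result $X'$.

Since $f\circ j_1=f\circ j_2=H$ near $\Sigma$, the map $f$ induces $f'\colon X'\to\R^q$, which is an immersion along the two copies of $\Sigma^\circ$. A neighborhood of $\partial\Sigma$ in $U_1\cap U_2$ has the form $\{w\in\C:|w|<1\}\times\partial\Sigma$, where $\Sigma$ corresponds to $[0,1)\times\partial\Sigma$. In $X'$ the two copies of this neighborhood are replaced by its double cover $w=z^2$, on which $f'(z,y)=H(z^2,y)$. So $X'$ is a smooth compact oriented manifold, and $f'$ is a branched immersion with the same tangent planes as $f$. The set
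$$
U:=\inte\Omega\,\cup\,\Sigma^\circ\,\cup\,(U_2\smallsetminus\Omega)
$$
is open and contains $Y_1\cup Y_2$. The maps $j_1$ on $\inte\Omega$ and $j_2$ on $U_2\smallsetminus\Omega$ now join smoothly across $\Sigma^\circ$. They define an embedding $U\to\inte X'$ whose composition with $f'$ is $H$, and whose image is disjoint from $j_l(U_l)$ for $l\geq3$. This is the desired reduction.

After finitely many steps we have a branched immersion $f\colon X\to\R^q$, which coincides with $P$ near $\partial X=\partial D$, and an orientation preserving embedding $j$ of a neighborhood of $Y$ into $\inte X$ with $f\circ j=H$. Set
$$
M:=\big(X\smallsetminus j(\inte D)\big)\big/\sim,\qquad\text{where }u\sim j(u)\text{ for }u\in\partial D.
$$
A neighborhood of the seam is parametrized by a neighborhood of $\partial D$ in $D^+$: its inner half is the collar of $\partial X$, and its outer half is mapped by $j$. In this parametrization $f$ equals $P=N$ on the inner half, and $f\circ j=N$ on the outer half. So $M$ is a smooth closed oriented manifold, and $f$ descends to an $A$-directed branched immersion of $M$. The component containing $j(D_Q)$ is the required extension of $Q$.

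\subsection{}\label{subsec:bumps}
We turn to the construction of the scheme. A \emph{$\tau$-bump} is a pair $(P,N)$ in which $N$ is a flat round disk parallel to $\tau\in A$. A \emph{face} of the bump is an open ball in its domain on which $G_P$ is constant. Bumps may be placed on top of one another, a device familiar from the study of gradient ranges \cite{bfkl}. This shows that \emph{if $U\subset A$ is open and connected, and $\tau,\sigma_1,\dots,\sigma_k\in U$, then there is a $U$-directed $\tau$-bump with a face parallel to each $\sigma_i$.}

Indeed, let $\chi$ be a smooth radial function supported in the open unit ball, and equal to $1$ near the origin. If $\sigma$ is the graph of a small linear map $L\colon\tau\to\tau^\perp$, then the graph of $y\mapsto\chi(y)Ly$ gives a $\tau$-bump with a face parallel to $\sigma$, and with tangent planes within $O(|L|)$ of $\tau$. A disk in this face may be replaced by a small homothetic copy of any $\sigma$-bump. Following a path in $U$ by small steps, we reach $\sigma_i$. Doing this on $k$ disjoint disks proves the assertion.

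We will use it in the following form:
\begin{itemize}
\item[($*$)] \emph{Given $\tau\in A$, a compact set $K\subset A$, and a neighborhood $\mathcal O$ of the identity in $SO(q)$, there is a $\tau$-bump $(P,N)$ with a weight $\kappa$, supported in $\mathcal O$, such that $\kappa*\mu_P>0$ on $K$.}
\end{itemize}
To obtain ($*$), take a connected open set $U\supset K\cup\{\tau\}$ with $\ol U\subset A$. Choose $\kappa\geq0$, supported in $\mathcal O$ and positive at the identity, so that $(\supp\kappa)\ol U\subset A$. Finitely many of the open sets $\{\kappa>0\}\sigma$, $\sigma\in K$, cover $K$, and we take a $U$-directed bump with faces parallel to these planes $\sigma$.

\subsection{}\label{subsec:interior}
Now we use (ii). We claim that \emph{for every compact set $K_0\subset A$ there are a compact set $K_1$, with $K_0\subset K_1\subset A$, and finitely many pairs $(P_i,N_i)$ with weights $\kappa_i$ on $SO(q)$, such that $\mu^+:=\sum\kappa_i*\mu_{P_i}$ and $\mu^-:=\sum\kappa_i*\mu_{N_i}$ satisfy}
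\begin{equation}\label{eq:mu}
\supp\mu^-\subset K_1,\qquad\qquad\mu^+>\mu^-\quad\text{on }K_1.
\end{equation}

By (ii) there are $\tau_1,\dots,\tau_k\in A$ and $c_j>0$ with $\sum c_j\tau_j=0$. Put $m:=\sum c_j\delta_{\tau_j}$. Take a connected open set $U$ which contains $K_0$ and all $\tau_j$, with $\ol U\subset A$. Take a smooth function $\kappa\geq0$ on $SO(q)$, positive at the identity, such that $K_1:=(\supp\kappa)\ol U\subset A$. Let $\mathcal V$ be the set of nonnegative linear combinations of the measures $\mu_P-\mu_N$, where $(P,N)$ is a $U$-directed pair. Since $(N,P)$ is also such a pair, $\mathcal V$ is a vector space.

We first show that $\kappa*m$ lies in the uniform closure of $\kappa*\mathcal V$. By the Hahn--Banach theorem, it suffices to check that any signed measure $\lambda$ on $\G$ which annihilates $\kappa*\mathcal V$ also annihilates $\kappa*m$. The smooth function $h(\tau):=\int(\kappa*\delta_\tau)\,d\lambda$ satisfies
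\begin{equation}\label{eq:null}
\int h\,d\mu_P=\int h\,d\mu_N
\end{equation}
for all $U$-directed pairs, and we have to show that $\int h\,dm=0$.

Represent the planes near a given point of $U$ as graphs of linear maps $L\colon\R^n\to\R^{q-n}$, where $L$ ranges over a small open cube of matrices. Set
$$
T(L):=(e_1+Le_1)\wedge\dots\wedge(e_n+Le_n),\qquad
F(L):=|T(L)|\;h\!\left(\frac{T(L)}{|T(L)|}\right).
$$
Let $u\colon\R^n\to\R^{q-n}$ be smooth and supported in the open unit ball. Applying \eqref{eq:null} to the graphs of $L+tu$ and $L$, for small $t$, and differentiating twice, gives $\int d^2F_L(du,du)=0$. Put $u(y)=r^{-1}\chi(y)\sin(r\langle a,y\rangle)\,b$, and let $r\to\infty$. It follows that $d^2F_L(b\otimes a,b\otimes a)=0$ for all $a\in\R^n$ and $b\in\R^{q-n}$. In particular $F$ is affine in each matrix entry, and so is a polynomial. This polynomial is then affine along every line with a rank one direction in the whole space of matrices. Any such function is a constant plus a linear combination of minors \cite[Thm. 5.20]{dacorogna}, that is, a linear function of $T(L)$. So, near each point of $U$, the function $h$ is the restriction of a linear function on $\Lambda^n\R^q$. This linear function is unique, because $\G$ is a connected analytic manifold which spans $\Lambda^n\R^q$. As $U$ is connected, the same one serves on all of $U$. Hence $\int h\,dm=\sum c_jh(\tau_j)=0$, as desired.

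Now apply ($*$) to $\tau_1$, $K_1$, and $\mathcal O=\{\kappa>0\}$, to get a bump $(P_0,N_0)$ with a weight $\kappa_0$. The support of $\kappa_0*\mu_{N_0}$ is a compact subset of $\{\kappa*m>0\}\subset K_1$. So, for small $t>0$,
$$
\kappa*m+t\,\kappa_0*(\mu_{P_0}-\mu_{N_0})>0\quad\text{on }K_1.
$$
This inequality persists when $m$ is replaced by a suitable element $\sum_{i\geq1}a_i(\mu_{P_i}-\mu_{N_i})$ of $\mathcal V$, with $a_i>0$. The pairs $(P_i,N_i)$ with weights $a_i\kappa$, together with $(P_0,N_0)$ with weight $t\kappa_0$, then satisfy \eqref{eq:mu}.

\subsection{}\label{subsec:boundary}
Next we use (i). We claim that \emph{there are $c\in(0,1)$ and a compact set $K_0\subset A$ such that, for every compact $K\subset A$, there is a scheme whose supply $W^+$ and demand $W^-$ satisfy}
\begin{equation}\label{eq:W}
\supp W^-\subset B_{1-c}\times K_0,\qquad W^+>0\quad\text{on }\{1\leq|x|\leq1+c\}\times K.
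\end{equation}

For each unit vector $\xi$ choose $\tau\in A$ with $\tau\subset\xi^\perp$. On the unit disk of $\tau$ set
$$
N(y):=(1-\epsilon^2)\xi+\epsilon y,\qquad\qquad P(y):=N(y)+\epsilon^2\chi(y)\xi,
$$
with $\chi$ as in \ref{subsec:bumps}. For small $\epsilon$ this is a $\tau$-bump, which has a face parallel to $\tau$ passing through the point $\xi$. Since $|N|^2\leq1-\epsilon^2+\epsilon^4<1$, the disk $N$ lies in $B_{1-3r}$ for some $r=r(\xi)>0$. Cover the unit sphere by finitely many of the open balls with centers $\xi_j$ and radii $r_j:=r(\xi_j)$. Choose $c\leq\min r_j$ so small that these balls cover the shell $1\leq|x|\leq1+c$. Let $\tau_j$ and $(P_j,N_j)$ be the corresponding planes and bumps, and $K_0\subset A$ be a compact neighborhood of the planes $\tau_j$. Let $\mathcal O$ be a neighborhood of the identity in $SO(q)$ whose elements keep each $P_j$ directed by $A$, take each $\tau_j$ into $K_0$, and move unit vectors by less than $c/2$.

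Given $K$, apply ($*$) to $\tau_j$, $K$ and $\mathcal O$, to get a $\tau_j$-bump with a weight $\kappa_j$. Insert a homothetic copy of it, lying within distance $c/2$ of $\xi_j$, in the face of $P_j$ through $\xi_j$. Give the modified pair $(P_j,N_j)$ the weight $\psi_j\kappa_j$, where $\psi_j\geq0$ is continuous, and positive precisely when $|x|<2r_j$. Its demand is supported in $B_{1-r_j}\times K_0$. If $|x-\xi_j|<r_j$, then $|x-Ry|<2r_j$ for all $R\in\mathcal O$ and all points $y$ of the inserted bump, so that $\psi_j(x-Ry)>0$. By ($*$), the supply is therefore positive on $\{x\}\times K$. This proves \eqref{eq:W}.

\subsection{}\label{subsec:final}
Finally we combine the last two steps. Take $c$ and $K_0$ from \ref{subsec:boundary}, and enlarge $K_0$ to include the tangent planes of $Q$. Take $K_1$, $(P_i,N_i)$ and $\kappa_i$ from \ref{subsec:interior}. A common dilation preserves \eqref{eq:mu}, so we may assume that these pairs lie in $B_1$. Fix $\theta>0$ so small that
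$$
e^{-\theta}\mu^+-e^{\theta}\mu^-\geq\theta\quad\text{on }K_1.
$$
Take the scheme of \ref{subsec:boundary} for $K=K_1$, and multiply its weights by a constant so that
$$
W^+>e^\theta\max\mu^-\quad\text{on }\{1\leq|x|\leq1+c\}\times K_1.
$$

For $0<\epsilon\leq c/3$, let $\psi$ be a continuous function supported in $B_{1+2\epsilon}$ such that $0\leq\psi(x)\leq e^{-\theta|x|/\epsilon}$, with equality on the right in $B_{1+\epsilon}$. Consider the scheme formed by the dilated pairs $(\epsilon P_i,\epsilon N_i)$ with weights $\epsilon^{-n}\psi\kappa_i$. These pairs lie in $B_\epsilon$, and $e^{-\theta|x|/\epsilon}$ changes by a factor of at most $e^\theta$ over a distance $\epsilon$. So the supply and demand $V_\epsilon^\pm$ of this scheme satisfy
\begin{align*}
V_\epsilon^+(x,\tau)&\geq e^{-\theta}e^{-\theta|x|/\epsilon}\mu^+(\tau)\quad\text{for }|x|\leq1,\\
V_\epsilon^-(x,\tau)&\leq e^{\theta}e^{-\theta|x|/\epsilon}\mu^-(\tau)\quad\ \ \text{for all }x,
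\end{align*}
and $\supp V_\epsilon^-\subset B_{1+3\epsilon}\times K_1$. Adjoin the scheme of \ref{subsec:boundary}, with its weights multiplied by $e^{-\theta/\epsilon}$. The total supply and demand are
$$
V^\pm=V_\epsilon^\pm+e^{-\theta/\epsilon}W^\pm,
$$
and both $V^-$ and $V_Q$ are supported in $B_{1+c}\times K_1$. Let $(x,\tau)$ lie in this set. If $|x|\geq1$, then $W^-=0$ and $V_\epsilon^-<e^{-\theta/\epsilon}W^+$. If $1-c<|x|\leq1$, then $W^-=0$ and $V_\epsilon^-<V_\epsilon^+$. If $|x|\leq1-c$, then
$$
V^+-V^-\geq e^{-\theta/\epsilon}\big(\theta e^{c\theta/\epsilon}-\max W^-\big),
$$
which is positive for small $\epsilon$, because $W^-$ does not depend on $\epsilon$. Thus \eqref{eq:excess} holds. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:surfaces}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By Theorem \ref{thm:main}, we only need to remove the finitely many branch points of an $A$-directed branched immersion $f$ of a closed surface. Identify the given $4$-dimensional subspace with $\C^2$, and put $\tau_0:=\C\times\{0\}\in A$. Near a branch point, $f(z)=g(z^2)$, where $g$ is an $A$-directed immersion of an open disk $\Delta\subset\C$ centered at $0$. Any change of $g$ on a compact subset of $\Delta$, which leaves it an $A$-directed immersion, gives a new $A$-directed branched immersion with the same branch points.

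A $\mathcal C^1$-small change makes $g$ flat near $0$. Since $A$ is connected, \ref{subsec:bumps} lets us insert in this flat part a bump with a face parallel to $\tau_0$. After composing $g$ with a compactly supported diffeomorphism of $\Delta$, we may then assume that $g(w)=x_0+(w,0)$ near $0$. So $f(z)=x_0+(z^2,0)$ on a small disk. Let $\chi$ be a smooth function, compactly supported in that disk and equal to $1$ near $0$, and replace $f$ there by
$$
z\longmapsto x_0+\big(z^2,\ \epsilon\chi(z)z\big).
$$
On a fixed neighborhood of $0$ this is a holomorphic immersion, whose tangent planes are complex lines and so lie in $A$. On the rest of $\supp\chi$ it converges in the $\mathcal C^1$-topology, as $\epsilon\to0$, to the $A$-directed immersion $f$. Thus a small $\epsilon>0$ removes the branch point. If $q\geq5$, a generic small perturbation of the resulting immersion is an embedding, which is $A$-directed since $A$ is open. \qed

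%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{note:hyper}
Here we deduce Corollary \ref{cor}. When $q=n+1$, the Hodge star identifies $\G$ with $\S^n$, and (i) becomes $A\cup-A=\S^n$. Since $\S^n$ is connected, the open sets $A$ and $-A$ must then intersect. So $A$ contains two antipodal points, and (ii) holds as well. This gives the first statement. For the second, compact connected sets with $K\cup-K=\S^n$ form a closed family in the Hausdorff metric, which contains all the spherical images in question. Conversely, given such a set $K$, let $A$ be its open $\epsilon$-neighborhood. By \ref{subsec:bumps} there is an $A$-directed disk whose normals include an $\epsilon$-net of $K$. By Theorem \ref{thm:main} it extends to a closed connected branched hypersurface, whose spherical image is then within distance $\epsilon$ of $K$.

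\subsection{}\label{note:forms}
For an open set $A$, part (ii) of Condition \ref{cond} fails precisely when some constant $n$-form is positive on $A$. Indeed, if (ii) fails, then separation gives a form $\omega\neq0$ with $\omega\geq0$ on $A$. In the graph coordinates of \ref{subsec:interior}, the polynomial $\omega(T(L))$ is affine in each entry of $L$, and hence harmonic. If $\omega$ had a zero in $A$, it would vanish identically by the minimum principle. The converse is clear. A $2$-form on $\C^m$ which is positive on all complex lines is nondegenerate, and the complex lines satisfy (i). This justifies the statement after Theorem \ref{thm:surfaces}.

The two parts of Condition \ref{cond} are independent, already for surfaces in $\R^4$. The planes on which the standard symplectic form is positive satisfy (i) but not (ii). The planes not contained in a fixed hyperplane satisfy (ii) but not (i). Both sets are open and connected.

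\subsection{}\label{note:genus}
Branching enters the proof only at the rims $\partial\Sigma$ of the slits in \ref{subsec:glue}. For curves these rims are empty, which is why none is needed in the classical case. For a closed connected surface in $\R^3$ with $b$ branch points, $df$ maps $TM$ to $G_f^*T\S^2$ with $b$ simple zeros, so that $\chi(M)=2\deg(G_f)-b$. If $A\neq\S^2$, the genus of $M$ is therefore $1+b/2$. Thus, for surfaces in $\R^3$, Corollary \ref{cor} determines when some genus is possible, and the unbranched problem asks when the least possible genus is one. Our construction gives no bound on the genus.

\end{document}
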